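\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\trd}{tr.deg.}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Zar}{Zar}

\begin{document}
\title[Mixed Ax-Schanuel with meromorphic coefficients]{Ax-Schanuel with derivatives for mixed period mappings over fields of meromorphic functions}
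\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ax-Schanuel theorem with derivatives holds for every admissible mixed period mapping when the relations may have slowly growing entire functions as coefficients. The growth allowed is $\log|g|=o((\log r)^{1+1/m})$, where $m$ is a weight attached to the unipotent radical of the monodromy group. Mixed Shimura varieties, normal functions and unipotent variations have $m=1$, and for $m=1$ the bound is optimal. We can allow coefficients of order zero in the mixed Tate case, and arbitrary meromorphic coefficients in the pure case.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The theorems of Ax \cite{Ax71,Ax72} describe the algebraic relations between functions and their exponentials. Their Hodge-theoretic analogues are due to Pila-Tsimerman \cite{PT16} for the $j$-function, Mok-Pila-Tsimerman \cite{MPT} for Shimura varieties, Bakker-Tsimerman \cite{BT19} for pure variations, and Gao-Klingler \cite{GK} and Chiu \cite{C21} for mixed variations. Chiu \cite{C} then included the derivatives of the mixed period mapping, and Bakker-Tsimerman \cite{BT22} treated the whole period torsor. Both of these works apply the theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} on flat principal bundles.

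All these theorems bound a transcendence degree over $\CC$. In this paper we ask how far $\CC$ can be enlarged inside a field of meromorphic functions without changing the conclusion. Some restriction is needed, since $e^t$ is itself entire. We show that growth conditions suffice, and we find the optimal ones in the classical cases.

\subsection{Statement of results}
Let $\mc H$ be an admissible graded-polarized variation of mixed $\ZZ$-Hodge structures on a smooth irreducible quasiprojective complex variety $X$. We follow the notation of \cite{C}. Thus $\Gamma$ is the monodromy group, $\bG$ is the identity component of its Zariski closure, and $\bG_u$ is the unipotent radical of $\bG$. The period mapping lifts to the $\bG(\RR)^+\bG_u(\CC)$-orbit $D$, which is open in the $\bG(\CC)$-orbit $\check D$. Weakly special subvarieties of $X$ are as in \cite[Definition 1.1]{C}. Let $W_k\subset J_k(X,\check D)$ be the set of $k$-jets of local liftings of the period mapping, and let $\pi_X$ denote the projection to $X$. Our statements are unaffected by finite \'etale covers of $X$, so we assume that $\Gamma$ is a neat subgroup of $\bG(\ZZ)^+$.

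The vector group $A:=\bG_u/[\bG_u,\bG_u]$ is a representation of $\bG$, and it underlies a variation of mixed Hodge structures of negative weights.

\begin{definition}
The \emph{depth} of $\mc H$ is the least integer $m\geq1$ such that $\bG$ acts trivially on $W_{-m-1}A$. We call $\mc H$ \emph{rigid} if every $\bG$-stable $\QQ$-subspace of $A$ is a mixed Hodge substructure.
\end{definition}

Unipotent variations, normal functions, and variations induced from mixed Shimura varieties have depth $1$. Mixed Tate variations are rigid, and so are the variations on fibre powers of the universal abelian variety.

For $\alpha>1$, let $\mc S_\alpha$ be the fraction field of the ring of entire functions $g$ on $\CC^n$ with
\[\log^+\max_{|t|\leq r}|g(t)|=o\big((\log r)^{\alpha}\big).\]
For example, $\sum_i q^{i^{m+2}}t^i$ lies in $\mc S_{1+1/m}$ if $|q|<1$. Define $\mc Z$ in the same way from the entire functions of order zero, for which the left side is $O(r^\epsilon)$ for all $\epsilon>0$. For a connected complex manifold $M$, let $\mc M(M)$ be its field of meromorphic functions. We call $M$ \emph{Liouville} if every plurisubharmonic function on $M$ which is bounded above is constant. Smooth irreducible algebraic varieties are Liouville.

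Let $K\subset\mc M(M)$ be one of these fields, and let $U$ be a locally closed irreducible analytic subset of $M\times W_k$. We call $U$ \emph{dominant} if its image in $M$ lies in no proper closed analytic subset. In that case $K\subset\mc M(U)$, and $U$ defines an $\mc M(U)$-point of $J_k(X,\check D)$. Let $U^{\Zar/K}$ be the Zariski closure of this point over $K$. Let $s_k(U)$ be the generic dimension of the $\bG(\CC)$-stabilizer of a jet in $U$.

\begin{thm}\label{main}
Let $\mc H$ have depth $m$, let $M=\CC^n$, and let $K=\mc S_{1+1/m}$. Let $U\subset M\times W_k$ be dominant. If
\begin{equation}\label{atyp}
\dim M+\dim U^{\Zar/K}-\dim U<\dim\bG-s_k(U),
\end{equation}
then $\pi_X(U)$ lies in a proper weakly special subvariety of $X$.
\end{thm}

The case $n=0$ is the main theorem of \cite{C}. Under assumptions on $\mc H$, the field can be made much larger.

\begin{thm}\label{second}
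The statement of Theorem \ref{main} also holds in the following cases.
\begin{enumerate}
\item $\mc H$ is rigid, $M=\CC^n$ and $K=\mc Z$.
\item $\bG$ is semisimple, $M$ is any Liouville manifold and $K=\mc M(M)$. This applies to all pure variations.
\end{enumerate}
\end{thm}

In terms of transcendence degrees, the theorems read as follows.

\begin{cor}\label{coords}
Let $M$ and $K$ be as in Theorem \ref{main} or Theorem \ref{second}. Let $f$ be a holomorphic map from a coordinate ball in $M$ to $X$, whose image lies in no proper weakly special subvariety. Let $\wt\phi$ be a local lifting of the period mapping along $f$, written in algebraic charts, and let $s_k$ be the generic stabilizer dimension of its $k$-jets along $f$. Then
\[\trd_K K\big(f,\ (\partial^\beta\wt\phi)\circ f:\ |\beta|\leq k\big)\geq\dim\bG-s_k.\]
\end{cor}

For example, let $\tau_1,\dots,\tau_r$ be nonconstant holomorphic germs on $\CC^n$ with values in the upper half plane, no two of which are related by $\mathrm{GL}_2^+(\QQ)$. Then the $4r$ germs $\tau_i,j(\tau_i),j'(\tau_i),j''(\tau_i)$ have transcendence degree at least $3r$ over $\mc M(\CC^n)$. Likewise, if $z_1,\dots,z_r$ are germs which are $\QQ$-linearly independent modulo constants, then the $z_i$ and $e^{z_i}$ have transcendence degree at least $r$ over $\mc Z$. The proofs also give the corresponding statements for the period torsor of \cite{BT22}, with $s_k$ replaced by $0$.

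The next result shows that the hypotheses cannot be relaxed.

\begin{prop}\label{sharp}
Corollary \ref{coords} becomes false in each of the following situations.
\begin{enumerate}
\item $\mc H$ has depth $1$, and $o((\log r)^2)$ is replaced by $O((\log r)^2)$ in the definition of $\mc S_2$.
\item $\mc H$ is rigid, and order zero is replaced by order at most $\epsilon$, for any fixed $\epsilon>0$.
\item $\mc H$ is pure, $K=\mc M(M)$, and $M$ carries a nonconstant bounded holomorphic function.
\end{enumerate}
In particular, neither assumption on $\mc H$ in Theorem \ref{second} can be dropped.
\end{prop}

One question remains open. For $m\geq2$ we do not know whether the exponent $1+1/m$ is optimal. The best possible statement would be that $K=\mc S_2$ works in every depth. We prove this only in depth $1$ and for rigid variations.

\subsection{Some related literature}
The results closest to ours are \cite{C,BT22,BCFN}. Baldi-Urbanik \cite{BU} prove a version for algebraic families of subvarieties, and Pila-Tsimerman \cite{PT26} treat the rank one Riemann-Hilbert correspondence. Nevanlinna theory is used by Huang-Ng \cite{HN} to replace the exponential by other meromorphic functions, and by Noguchi \cite{Nog} to reprove Ax's theorem for entire curves in semi-abelian varieties. Ullmo-Yafaev \cite{UY} and Giacomini \cite{Gia} determine the Zariski closures in Shimura varieties of curves parametrized by entire functions in the bounded realization. We know of no earlier Ax-Schanuel inequality for mixed period mappings over the fields considered here.

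\subsection{Strategy}
In Section \ref{sec:torsor} we adapt the argument of \cite{BCFN} to the field $K$. From \eqref{atyp} it produces a manifold $V$ over $X$ whose monodromy is not Zariski dense in $\bG$. If $V$ were algebraic, the theorem of the fixed part would finish the proof, as in Andr\'e \cite{And}. In our setting $V$ is only covered by transcendental curves of slow growth, and the main task is to prove a theorem of the fixed part along such curves.

A flat section of a mixed variation gives a harmonic section $s$ of a pure one, in the sense of the Hodge theory of Deligne and Zucker \cite{Zuc}. In Section \ref{sec:harmonic} we show that $j$ consecutive Hodge components of $s$, with binomial weights, satisfy a differential inequality which forces their squared norm to grow like $(\log r)^{j+1}$. The inequality has an error term, which only involves extension classes of the lowest $j-1$ weights. In Section \ref{sec:fixed} we bound these errors by Nevanlinna theory and increase $j$ one step at a time. After $m$ steps the growth is too fast for $s$ to exist on the whole curve. The theorems follow in Section \ref{sec:proofs}.

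Throughout, $c$ denotes a positive constant which may change from line to line.

\section{The period torsor over a field of meromorphic functions}\label{sec:torsor}

We use the following results of Andr\'e and Deligne \cite{And}; see also \cite[\S2]{BT22}. The group $\bG$ is normal in the generic Mumford-Tate group. The quotient $\bG/\bG_u$ is semisimple, and it is the algebraic monodromy group of $\Gr^W\mc H$. An irreducible algebraic subvariety of $X$ whose monodromy is not Zariski dense in $\bG$ lies in a proper weakly special subvariety.

Let $V\to X$ be a holomorphic map from a connected complex manifold. We write $\bH=\bH_V\subset\bG$ for the Zariski closure of its monodromy group. We call $V$ \emph{generic} if its image lies in no proper weakly special subvariety.

\begin{lemma}\label{hodgeclass}
Let $V$ be generic, and let $\mc T$ be an admissible variation on $X$ whose local system comes from a representation of $\bG$. Suppose that the filtrations induced on $\mc T^{\bH}$ at the points of $V$ define one and the same mixed Hodge structure. Then $\mc T^{\bH}=\mc T^{\bG}$.
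\end{lemma}

\begin{proof}
Let $T_0$ be this mixed Hodge structure, viewed as a constant variation on $X$. The inclusion is a Hodge class of $\Hom(T_0,\mc T)$ along $V$. By \cite{BPS}, each irreducible component of the locus of Hodge classes of an admissible variation is algebraic and finite over the base. So $V$ maps into an irreducible algebraic subvariety of $X$ on which the inclusion has finite monodromy orbit. Since $V$ is generic, the monodromy of this subvariety is dense in the connected group $\bG$. Hence $\bG$ fixes the inclusion.
\end{proof}

Fix a smooth projective compactification $\ol X$ whose boundary $\partial X$ has simple normal crossings, and let $\omega_{FS}$ be a Fubini-Study form on it.

\begin{definition}
A \emph{test curve} for $V$ is a connected Riemann surface $C$ with a nonconstant proper holomorphic map $\varpi:C\to\CC$ and a holomorphic map $f:C\to\ol X$, together with a lifting of $f$ to $V$ outside a closed discrete set. We put $C_\rho=\{|\varpi|<e^\rho\}$ and
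\[T(\rho)=1+\int_0^\rho\Big(\int_{C_x}f^*\omega_{FS}\Big)dx.\]
We say that $V$ \emph{has growth} $o(\rho^\alpha)$, respectively \emph{has order zero}, if every tangent vector of $V$ is tangent to a test curve with $T(\rho)=o(\rho^\alpha)$, respectively $\log T(\rho)=o(\rho)$.
\end{definition}

Let $\wt X\to X$ be the covering with group $\Gamma$, and let $\wt\phi:\wt X\to D$ be the lifted period mapping. The \emph{period torsor} is
\[P=\Gamma\backslash(\wt X\times\bG(\CC)),\qquad\gamma(x,g)=(\gamma x,g\gamma^{-1}).\]
It is an algebraic $\bG$-torsor over $X$, and its connection form $\omega=dg\,g^{-1}$ is algebraic \cite[\S2]{BT22}. The map $(x,g)\mapsto g\wt\phi(x)$ is algebraic because the Hodge filtration is. Differentiating it along the leaves gives an algebraic map $P\to J_k(X,\check D)$, whose fibres are cosets of the stabilizers of jets. This map identifies the leaf $L=\{g=1\}$ with $W_k$.

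\begin{prop}\label{reduction}
Let $M,K,U$ be as in Theorem \ref{main} or Theorem \ref{second}, and assume \eqref{atyp}. Then there is a Liouville manifold $V$ over $X$ such that $\bH_V\neq\bG$ and the image of $V$ contains the image of a nonempty open subset of $U$. If $K=\mc S_\alpha$, then $V$ has growth $o(\rho^\alpha)$. If $K=\mc Z$, then $V$ has order zero.
\end{prop}

\begin{proof}
Regard $U$ as a subset of $M\times L$. We may shrink it to a small connected submanifold of $M\times P'$, where $P'\subset P$ is affine open and lies over a standard affine chart of $\ol X$. Let $F\subset\mc M(U)$ be the field generated over $K$ by the regular functions on $P'$, and put $d=\trd_KF$. By the description of the fibres of $P\to J_k(X,\check D)$, we have $d\leq\dim U^{\Zar/K}+s_k(U)$.

Write $F=K(\xi_1,\dots,\xi_d)(y)$, where the $\xi_i$ form a transcendence basis and $y$ has minimal polynomial $Q$. Choose $t_1,\dots,t_l\in K$ with generically independent differentials such that $dK\subset\sum K\,dt_i$. For $\mc S_\alpha$ and $\mc Z$ we take the coordinates, using Cauchy's estimates. For $\mc M(M)$ we take a maximal family with independent differentials.

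Let $Z\subset M\times\CC^d$ be the union of the locus where the $dt_i$ are dependent, the polar sets of finitely many elements of $K$, and the zero set of a nonzero element of $K[\xi]$. We choose it so that the following are holomorphic outside $Z$: the coefficients of $Q$, the inverse of its discriminant, and the coefficients expressing the coordinates of $P'$ as polynomials in $y$. The set $U$ does not map into $Z$. After shrinking, $U$ is a submanifold of a connected component $V$ of the finite unramified covering $\{Q=0\}$ of $(M\times\CC^d)\setminus Z$. The inclusion of $U$ in $M\times P'$ extends to a map on $V$. Every element of $F$ defines a meromorphic function on $V$, and
\begin{equation}\label{dense}
\text{an element of $F$ which vanishes on $U$ vanishes on $V$.}
\end{equation}

The manifold $M\times\CC^d$ is Liouville, and plurisubharmonic functions which are bounded above extend across $Z$. For such a function on $V$, the maximum over the fibres of the covering is therefore constant. The function then attains its maximum, so it is constant. Thus $V$ is Liouville.

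Suppose that $K=\mc S_\alpha$ or $K=\mc Z$. The components of the preimages in $V$ of the affine lines in $\CC^{n+d}$ complete to test curves, and these have all tangent directions. On each of them, the coordinates of $\ol X$ are algebraic over the corresponding field in one variable. The characteristic of an algebroid function is bounded by a multiple of the sum of the characteristics of the coefficients of its equation, up to $O(1)$ \cite{Val}. This gives the asserted growth.

It remains to show that $\bH_V\neq\bG$. Here we follow \cite{BCFN}. On $V$, the form $\omega$ is a combination of the $dt_i$ and $d\xi_i$ with coefficients in $\mf g\otimes F$. By \eqref{dense}, it has its generic rank $r$ at a general point of $U$. Near such a point, the local function $g:V\to\bG(\CC)$ is a submersion onto an $r$-dimensional submanifold. So the subspace $\omega(T_vV)\subset\mf g$ depends only on $g(v)$. Since $g=1$ on $U$, this subspace has a constant value $\mf h$ along $U$, and
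\[\dim\mf h\leq\dim V-\dim U<\dim\bG\]
by \eqref{atyp}. Apply \eqref{dense} to the linear forms vanishing on $\mf h$. It follows that $\omega$ takes values in $\mf h$ on all of $V$. By the Maurer-Cartan equation $\mf h$ is a subalgebra. The monodromy group of $V$ then lies in the connected Lie subgroup with Lie algebra $\mf h$. This subgroup is not Zariski dense, because $\bG$ is sparse \cite[Corollary 3.4]{C}.
\end{proof}

\section{Differential inequalities for harmonic sections}\label{sec:harmonic}

Let $E=\bigoplus E^p$ be a polarized variation of Hodge structures on a Riemann surface with local coordinate $z$. We use its Hodge metric and the usual decomposition \cite{Sch}
\[\nabla_z=\partial+\theta,\qquad\nabla_{\bar z}=\bar\partial+\theta^*.\]
Here $\partial,\bar\partial$ form a unitary connection preserving each $E^p$, the operator $\theta$ maps $E^p$ to $E^{p-1}$, and $[\bar\partial,\theta]=[\partial,\theta^*]=0$.

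An $E$-valued form $\eta=\eta'dz+\eta''d\bar z$ has \emph{type $a$} if $\eta'\in E^{a-1}$ and $\eta''\in E^a$. Every form is a sum $\sum\eta_a$ of forms of pure type. We put $|\eta|^2=|\eta'|^2+|\eta''|^2$. A section $s=\sum s^p$ is \emph{harmonic} if each component of $\nabla s$ of pure type is closed. On a manifold of higher dimension, these notions are tested on discs.

A closed form of pure type satisfies $\bar\partial\eta'=\theta\eta''$ and $\partial\eta''=\theta^*\eta'$. So a harmonic section satisfies $\bar\partial\partial s=\theta\theta^*s$ and $\partial\bar\partial s=\theta^*\theta s$. These equations hold for each $s^p$ separately, and they give
\begin{equation}\label{bochner}
(|s^p|^2)_{z\bar z}=|\partial s^p|^2+|\bar\partial s^p|^2+|\theta s^p|^2+|\theta^*s^p|^2.
\end{equation}
In particular $|s^p|^2$ is subharmonic, and it is harmonic only if $s^p$ is flat.

\begin{lemma}\label{window}
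Let $s$ be harmonic and put $\eta=\nabla s$. The inequality
\begin{equation}\label{ineq}
|u_z|\leq\sqrt u\,\big(\sqrt{\gamma\,u_{z\bar z}}+c|\varepsilon|\big)
\end{equation}
holds in the following cases.
\begin{enumerate}
\item $u=|s|^2$ and $\varepsilon=\eta$, with a constant $0<\gamma<1$ depending only on the Hodge numbers.
\item For any $p$ and any $j\geq1$,
\[u=\sum_{l=0}^{j-1}\binom{j-1}{l}|s^{p+l}|^2,\qquad\varepsilon=\eta_{p+1}+\dots+\eta_{p+j-1},\qquad\gamma=1+\frac1j.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $u=\sum c_i|s^i|^2$ with $c_i\geq0$. Put
\begin{align*}
\alpha_i&=\langle\partial s^{i-1},s^{i-1}\rangle,&
\beta_i&=\langle s^i,\bar\partial s^i\rangle,&
\lambda_i&=-\langle\theta s^i,s^{i-1}\rangle=-\langle s^i,\theta^*s^{i-1}\rangle.
\end{align*}
Then $u_z=\sum(c_{i-1}\alpha_i+c_i\beta_i)$. The coefficients of $\eta_i$ are $\partial s^{i-1}+\theta s^i$ and $\bar\partial s^i+\theta^*s^{i-1}$. Hence $|\alpha_i-\lambda_i|\leq|\eta_i||s^{i-1}|$ and $|\beta_i-\lambda_i|\leq|\eta_i||s^i|$.

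Choose $t_i\in[0,1]$, and replace the $i$-th term of $u_z$ by
\[c_{i-1}\big(t_i\alpha_i+(1-t_i)\lambda_i\big)+c_i\big(t_i\lambda_i+(1-t_i)\beta_i\big).\]
This changes the sum by at most
\[R=\sum\big(c_{i-1}(1-t_i)|s^{i-1}|+c_it_i|s^i|\big)|\eta_i|.\]
The new $i$-th term is bounded by
\begin{multline*}
c_{i-1}\big(t_i|\partial s^{i-1}||s^{i-1}|+(1-t_i)|\theta^*s^{i-1}||s^i|\big)\\
+c_i\big(t_i|\theta s^i||s^{i-1}|+(1-t_i)|\bar\partial s^i||s^i|\big).
\end{multline*}
By Cauchy-Schwarz and \eqref{bochner}, we get $|u_z|\leq\sqrt{S\,u_{z\bar z}}+R$, where
\[S=\sum(c_{i-1}+c_i)\big(t_i^2|s^{i-1}|^2+(1-t_i)^2|s^i|^2\big).\]

For (1), take $c_i=1$. At the given point take $t_i=|s^i|^2/(|s^{i-1}|^2+|s^i|^2)$, or any value if the denominator vanishes. Then $S\leq\sum|s^{i-1}||s^i|$. This is at most $\gamma|s|^2$ with $\gamma<1$, since only finitely many $E^i$ are nonzero.

For (2), take $c_{p+l}=\binom{j-1}{l}$ and $t_{p+l}=l/j$ for $0\leq l\leq j$. The terms $i=p$ and $i=p+j$ of $R$ vanish, so $R\leq c\sqrt u\,|\varepsilon|$. The coefficient of $|s^{p+l}|^2$ in $S$ is
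\[\binom jl\Big(\frac{j-l}j\Big)^2+\binom j{l+1}\Big(\frac{l+1}j\Big)^2=\binom{j-1}l\frac{j+1}j\]
for $0\leq l\leq j-1$, and the other coefficients vanish. So $S=(1+1/j)u$.
\end{proof}

Now let $\varpi:C\to\CC$ be as in the definition of a test curve, and put $z=\log\varpi=\rho+i\vartheta$. Let $\Av_\rho$ denote the mean over $\partial C_\rho$ with respect to $d\vartheta$. For a form $\varepsilon$, let $\|\varepsilon\|_\rho^2=\int_{C_\rho}|\varepsilon|^2\,d\rho\,d\vartheta$ be its energy, which is conformally invariant.

\begin{lemma}\label{ode}
Let $u\geq0$ be locally bounded on $C$. Suppose that outside a closed discrete set $u$ is smooth, subharmonic, not harmonic, and satisfies \eqref{ineq}, where $\varepsilon$ has locally finite energy. Put
\[\mu(\rho)=\Av_\rho u,\qquad\kappa(\rho)=\big(\rho\,\|\varepsilon\|^2_{2\rho}/\mu(\rho)\big)^{1/2}.\]
\begin{enumerate}
\item If $\sum_i\kappa(2^i)<\infty$, then $\mu'\geq c\mu^{1/\gamma}$ for large $\rho$. In particular, $\mu\geq c\rho^{j+1}$ if $\gamma=1+1/j$, and $\mu\geq e^{c\rho}$ if $\gamma=1$.
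\item If $\gamma<1$, then $\kappa(2^i)$ does not tend to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u$ extends subharmonically to $C$, and its Riesz measure has no atoms. So $\mu'$ is nondecreasing, locally absolutely continuous, and positive for $\rho\geq\rho_0$. For almost all $\rho$ we have $\mu'=2\operatorname{Re}\Av u_z$ and $\mu''=4\Av u_{z\bar z}$. Put $b=\Av|\varepsilon|^2$. By \eqref{ineq} and Cauchy-Schwarz,
\[\mu'\leq\sqrt\mu\,\big(\sqrt{\gamma\mu''}+c\sqrt b\big).\]
Hence $\gamma\mu''\geq\mu'^2/\mu-c\mu'\sqrt{b/\mu}$. Dividing by $\mu'$ and integrating, we obtain
\[\mu'\geq c\mu^{1/\gamma}e^{-c'J},\qquad J(\rho)=\int_{\rho_0}^\rho\sqrt{b/\mu}.\]
Since $\mu$ is nondecreasing, Cauchy-Schwarz gives $J(2\rho)-J(\rho)\leq c\kappa(\rho)$. This proves (1).

If $\kappa(2^i)\to0$, then $J=o(\log\rho)$. For $\gamma<1$, the negative function $-\mu^{1-1/\gamma}$ would then have derivative at least $c/\rho$ for large $\rho$, which is impossible.
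\end{proof}

We first deduce the density of the monodromy in the semisimple quotient. The proof is a variant of the argument of Griffiths and Schmid for the fixed part \cite[\S7]{Sch}.

\begin{lemma}\label{pure}
If $V$ is generic and Liouville, then $\bH_V\bG_u=\bG$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, the image of $\bH$ in $\bG/\bG_u$ is the stabilizer of a rational line in a direct sum $\mc T$ of tensor constructions on $\Gr^W\mc H$. The monodromy of $V$ acts trivially on this line, by integrality and neatness. So it suffices to show that $\mc T^{\bH}=\mc T^{\bG}$.

Let $s$ be a nonzero flat section on $V$ of a pure summand of $\mc T_\CC$. By Lemma \ref{window}(1), the function $u=|s|^2$ satisfies $|u_z|^2\leq\gamma u\,u_{z\bar z}$ on every disc. So the negative function $-u^{1-1/\gamma}$ is plurisubharmonic, hence constant. By \eqref{bochner}, the Hodge components of $s$ are flat. Thus $\mc T^{\bH}$ is a constant Hodge structure along $V$, and Lemma \ref{hodgeclass} applies.
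\end{proof}

\section{The fixed part along curves of slow growth}\label{sec:fixed}

In this section we fix an admissible extension of $\QQ$-variations on $X$,
\begin{equation}\label{ext}
0\to E\to\mc U\to B\to0,
\end{equation}
whose local system comes from a representation of $\bG$. We assume that $E$ is pure of weight $w$, and that $B$ is constant with weights $>w$. The local monodromy at the boundary is unipotent, since $\Gamma$ is neat. We complexify without changing the notation.

Let $b\in F^aB\cap\ol F^{w+1-a}B$. Since $E=F^aE\oplus\ol F^{w+1-a}E$, there is a unique smooth lift
\[e_a(b)\in F^a\mc U\cap\ol F^{w+1-a}\mc U.\]
The form $\nabla e_a(b)$ is closed and takes values in $E$. By Griffiths transversality and its conjugate, it has type $a$.

Let $B=\bigoplus B^{a,a'}$ be the Deligne bigrading \cite[\S3.1]{PS}. It satisfies
\[B^{a,a'}\subset F^a\cap\Big(\ol F^{a'}+\sum_{i\geq2}\ol F^{a'-i+1}\cap W_{a+a'-i}\Big).\]
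As $W_wB=0$, it follows that
\begin{equation}\label{bigrading}
B^{a,a'}\subset\ol F^{w+1-a},\qquad\text{and}\qquad B^{a,a'}\subset\ol F^{w+2-a}\ \text{ if }a+a'\geq w+2.
\end{equation}
We may therefore define linear maps by
\[e(b)=\sum e_a(b^{a,a'}),\qquad\bar e(b)=\ol{e(\bar b)},\qquad\eta(b)=\nabla e(b),\qquad\bar\eta(b)=\nabla\bar e(b).\]
If $b\in F^a$, then $e(b)\in F^a\mc U$ and $\eta(b)$ has only types $\geq a$. If $b\in\ol F^{w+1-p}$, then $\bar e(b)\in\ol F^{w+1-p}\mc U$ and $\bar\eta(b)$ has only types $\leq p$.

Next we study these lifts at the boundary. Consider a map $\Delta^*\times\Delta^r\to X$ which is either a chart at a smooth point of $\partial X$, or a punctured disc in a test curve. Let $q=e^{2\pi i\zeta}$ be the first coordinate, let $y=\operatorname{Im}\zeta$, and let $N$ be the logarithm of the monodromy. We use the following standard facts \cite{SZ,Kas,Sch,CKS}.
\begin{itemize}
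\item The Hodge filtrations in \eqref{ext} extend to subbundles of the canonical extensions, and the sequence stays strictly exact.
\item For each $x\in\Delta^r$, the limit filtration $F_x$ and the relative monodromy filtration $W^N$ define a mixed Hodge structure on $\mc U$. It induces the given one on $B$, and $N$ is a morphism of type $(-1,-1)$.
\item Sections of the canonical extension of $E$ have Hodge norm $O(y^c)$. Flat sections in $W^N_{w+i}E$ have norm $O(y^{i/2})$. Moreover $\ker N|_E\subset W^N_wE$ and $W^N_{w-1}E\subset NE$.
\end{itemize}
All estimates are for $|\operatorname{Re}\zeta|\leq1$, and are locally uniform in $x$.

\begin{lemma}\label{local}
The elements of $B$ with an $N$-invariant flat lift form a mixed Hodge substructure containing $W_{w+1}B$. Let $v$ be a multivalued flat lift of $b\in F^a\cap\ol F^{w+1-a}\cap W_{w+j}$.
\begin{enumerate}
\item If $v\in W^N_{w+j}$, then $|v-e_a(b)|=O(y^{j/2})$.
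\item If $Nv=0$, then $|v-e_a(b)|=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\ker N\to B$ is a morphism of mixed Hodge structures. If $v\in W^N_{w+1}\mc U$, then $Nv\in W^N_{w-1}E\subset NE$, so $v$ can be made invariant by adding an element of $E$. This proves the first assertion.

By strictness, $b$ has a lift $v'\in F^a_x$, continuous in $x$, which lies in $W^N_{w+j}$ in case (1) and in $\ker N$ in case (2). Then $\exp(\zeta N)v'$ is a section of the canonical extension whose image in $\mc U/F^a$ is $O(|q|)$. So the image of $\exp(\zeta N)v'-e_a(b)$ in $E/F^aE$ has Hodge norm $O(|q|y^c)$.

The section $v-\exp(\zeta N)v'$ of $E$ has norm $O(y^{j/2})$ in case (1), because $v-v'\in W^N_{w+j}E$ and $N^iv'\in W^N_{w+j-2i}E$ for $i\geq1$. In case (2) it is flat and $N$-invariant, so it is bounded. This bounds the Hodge components of $v-e_a(b)$ of index $<a$. The same argument for $\bar b$ and $w+1-a$ bounds the others.
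\end{proof}

Now fix $V\to X$. Let $I\subset B$ be the rational subspace of elements with a flat lift on $V$. Our aim is to show that $I$ is a mixed Hodge substructure, and that its Hodge filtration lifts. For this purpose we may replace $B$ by the mixed Hodge substructure generated by $I$, and we do so for the rest of the section.

By Lemma \ref{local}, every element of $B$ then has an invariant lift near each point of $f^{-1}(\partial X)$, for every test curve $f$. Let $v$ be a flat lift on $V$ of $b\in I$, and write $b=b'+b''$ in any way. Then
\begin{equation}\label{section}
s=v-e(b')-\bar e(b'')
\end{equation}
is a harmonic section of $E$ on $V$. By Lemma \ref{local}(2) and its conjugate, $|s|$ is locally bounded on every test curve.

\begin{lemma}\label{energy}
Let $b\in W_{w+j}B$. On every test curve, and for $\rho\geq1$,
\[\|\eta(b)\|_\rho^2+\|\bar\eta(b)\|_\rho^2\leq c\,T(2\rho+2)^j/\rho.\]
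\end{lemma}

\begin{proof}
By linearity and conjugation, it suffices to treat $\eta=\eta(b)$ for $b\in B^{a,a'}$ with $a+a'=w+j$. The energy is nondecreasing in $\rho$, so it is enough to prove
\begin{equation}\label{integrated}
\int_0^\rho\|\eta\|_x^2\,dx\leq c\,T(\rho+2)^j.
\end{equation}

First let $j=1$. The flat Hermitian form of the polarization has opposite signs on $E^{a-1}$ and $E^a$. Pairing $\eta$ with itself therefore gives, up to a constant, a closed positive $(1,1)$-form $\beta$ on $X$ which restricts to the energy density on curves. For normal functions this is the curvature form studied by Hain \cite{Hain}.

Near a smooth point of $\partial X$, the element $b$ has an invariant flat lift $v$. The function $|v-e_a(b)|^2$ is plurisubharmonic and bounded by Lemma \ref{local}, and $\beta\leq c\,dd^c|v-e_a(b)|^2$ by \eqref{bochner}. So $\beta$ has locally finite mass there, and it extends as a closed positive current by the Skoda-El Mir theorem \cite[III.2]{Dem}. It then extends across the singular locus of $\partial X$, which has codimension at least two \cite{Har}. Thus $\beta=\beta_0+dd^c\varphi$ on $X$, where $\beta_0$ is smooth on $\ol X$, and $\varphi$ is quasi-plurisubharmonic on $\ol X$ and smooth on $X$. Since $\varphi$ is bounded above, Jensen's formula gives \eqref{integrated}.

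Now let $j\geq2$. By \eqref{bigrading}, the lift $e_{a-1}(b)$ is also defined. The difference $\delta=e_a(b)-e_{a-1}(b)$ is a harmonic section of $E$ on $X$, and $\eta$ is the component of $\nabla\delta$ of type $a$. By \eqref{bochner}, $|\delta|^2$ is plurisubharmonic and $|\eta|^2\leq2(|\delta|^2)_{z\bar z}$. By Lemma \ref{local}(2), $|\delta|$ is locally bounded on $C$. So by Jensen's formula the left side of \eqref{integrated} is at most $c\Av_\rho|\delta|^2$.

Let $\ell\geq1$ be minus the logarithm of the norm of a section defining $\partial X$. We claim that $|\delta|^2\leq c\ell^j$ on $X$. Near a smooth point of $\partial X$ this is Lemma \ref{local}(1). Near a crossing, let $q_i$ be the boundary coordinates, and put $y_i=-\log|q_i|$. The supremum of $|\delta|^2$ over the arguments of the $q_i$ and over a compact set of the other coordinates is a convex function of $(y_i)$. A point with all $y_i\geq y_0$ lies in the convex hull of the points where one coordinate equals $y_0+\sum(y_i-y_0)$ and the others equal $y_0$. At those points the estimate is already known. This proves the claim.

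Finally, let $\ell_*$ be the sum of $\ell\circ f$ over the fibres of $\varpi$. It is a nonnegative difference of subharmonic functions on $\CC$. By the first main theorem, its mean on the circle of radius $e^{\rho+1}$ is $O(T(\rho+2))$, and so is the total variation of its Riesz measure inside that circle. The Green functions of this disc are uniformly bounded in $L^j$ of the circle of radius $e^\rho$. So the Poisson-Jensen formula gives $\Av_\rho\ell^j\leq c\,T(\rho+2)^j$.
\end{proof}

\begin{lemma}\label{noexp}
Let $s$ be as in \eqref{section}. On a test curve with $\log T(\rho)=o(\rho)$, we cannot have $\Av_\rho|s|^2\geq e^{c\rho}$ for all large $\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, $\|\nabla s\|_{2\rho}^2\leq e^{o(\rho)}$. The inequality would give $\kappa\to0$ for $u=|s|^2$. This contradicts Lemma \ref{window}(1) and Lemma \ref{ode}(2).
\end{proof}

\begin{prop}\label{lifting}
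If $V$ has order zero, then every $b\in I\cap F^aB$ has a flat lift which lies in $F^a\mc U$ at all points of $V$.
\end{prop}

\begin{proof}
Choose a flat lift $v$ and an integer $p\leq a$ with $v\in F^p\mc U$ on $V$, such that $p$ is maximal. Suppose that $p<a$. The section $s=v-e(b)$ lies in $F^pE$, and $\nabla s$ has no component of type $p$. Hence $\bar\partial s^p=0$ along curves. By \eqref{bochner}, $u=|s^p|^2$ satisfies \eqref{ineq} with $\gamma=1$ and $\varepsilon=0$.

If $s^p$ were not flat along some test curve of order zero, Lemma \ref{ode}(1) would give $\Av_\rho|s|^2\geq e^{c\rho}$, contrary to Lemma \ref{noexp}. So $s^p$ is flat on $V$. Then $v-s^p$ is a flat lift in $F^{p+1}\mc U$, which contradicts the choice of $p$.
\end{proof}

The next proposition is the main step. Its conclusion fails in general for $V$ of order zero.

\begin{prop}\label{key}
Suppose that $B$ has weights at most $w+m$, and that $V$ has growth $o(\rho^{1+1/m})$. Then $I$ is a mixed Hodge substructure of $B$.
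\end{prop}

\begin{proof}
Let $b\in I\cap W_{w+j_0}$, let $v$ be a flat lift of $b$ on $V$, and fix an integer $p$. We have $\Gr^W_{w+j}B=F^{p+j}\oplus\ol F^{w+1-p}$. Using this successively for $j=j_0,\dots,1$, we can write
\[b=\sum_{j=1}^{j_0}(b_j'+b_j''),\qquad b_j'\in F^{p+j}\cap W_{w+j},\qquad b_j''\in\ol F^{w+1-p}\cap W_{w+j}.\]
Put $b'=\sum b_j'$ and $b''=\sum b_j''$, and define $s$ by \eqref{section}.

\smallskip
\emph{Step 1: the component $s^p$ is flat on $V$.} Suppose not. Then it is not flat along some test curve with $T(\rho)=o(\rho^{1+1/m})$. Let $u_j$ and $\varepsilon_j$ be as in Lemma \ref{window}(2), and put $\mu_j=\Av u_j$. By \eqref{bochner}, no $u_j$ is harmonic, and neither is $|s|^2$. We show by induction that
\begin{equation}\label{growth}
\mu_j(\rho)\geq c\rho^{j+1}\qquad(1\leq j\leq m).
\end{equation}
For $j=1$ this is Lemma \ref{ode}(1), since $\varepsilon_1=0$.

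Let $2\leq j\leq m$. The form $\bar\eta(b'')$ has types $\leq p$, and $\eta(b_i')$ has types $\geq p+i$. So only $b_1',\dots,b'_{j-1}$ contribute to $\varepsilon_j$. By Lemma \ref{energy},
\[\rho\,\|\varepsilon_j\|_{2\rho}^2\leq c\rho^{(j-1)(1+1/m)}\leq c\rho^{j-1/m}.\]
By induction $\mu_j\geq\mu_{j-1}\geq c\rho^j$. Hence $\kappa(\rho)\leq c\rho^{-1/2m}$, and Lemma \ref{ode}(1) gives \eqref{growth}.

Now take $u=|s|^2$ and $\varepsilon=\nabla s$. We have $\Av_\rho u\geq c\rho^{m+1}$ by \eqref{growth}, while Lemma \ref{energy} gives
\[\rho\,\|\nabla s\|_{2\rho}^2\leq c\,T(4\rho+2)^m=o(\rho^{m+1}).\]
So $\kappa\to0$. This contradicts Lemma \ref{window}(1) and Lemma \ref{ode}(2).

\smallskip
\emph{Step 2: $b''\in I$.} Put
\[v'=e(b')+\sum_{i>p}s^i\in F^{p+1}\mc U,\qquad v''=\bar e(b'')+\sum_{i<p}s^i\in\ol F^{w+1-p}\mc U.\]
By Step 1, $v'+v''=v-s^p$ is flat. The form $\nabla v'=-\nabla v''$ takes values in $E$. Its $(1,0)$-part lies in $F^pE\cap\ol F^{w+1-p}E=0$, and its $(0,1)$-part lies in $F^{p+1}E\cap\ol F^{w-p}E=0$. So $v''$ is a flat lift of $b''$ on $V$.

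\smallskip
\emph{Step 3: conclusion.} We have found $b''\in I\cap W_{w+j_0}\cap\ol F^{w+1-p}$. Its class in $\Gr^W_{w+j_0}B$ is the sum of those Hodge components of the class of $b$ which lie in $\ol F^{w+1-p}$. Since $b$ and $p$ are arbitrary, $\Gr^W_{w+j_0}I$ is a Hodge substructure, and its conjugate Hodge filtration is the one induced by $I\cap\ol F$. As $I$ is rational, it is a mixed Hodge substructure.
\end{proof}

For constant coefficients, the classes of weight $2$ do not lower the exponent.

\begin{prop}\label{constant}
Suppose that $E=\QQ(0)$, that $B$ is a mixed Hodge substructure of $H^1(X,\QQ)$, and that $V$ has growth $o(\rho^2)$. Then $I$ is a mixed Hodge substructure of $B$.
\end{prop}

\begin{proof}
We have $B=F^1\oplus B^{0,1}$, and $\Gr_2^WB$ has type $(1,1)$. So it suffices to show that if $b=b_1+b_0\in I$ with $b_1\in F^1$ and $b_0\in B^{0,1}$, then $b_0,b_1\in I$. The function $s=v-e(b)$ satisfies $\partial s=-\eta(b_1)$ and $\bar\partial s=-\eta(b_0)$. Thus it is enough to prove that $s$ is constant.

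Suppose that $s$ is not constant on a test curve with $T=o(\rho^2)$. Put $\mu=\Av|s|^2$. By Lemma \ref{window}(2) with $j=1$ and Lemma \ref{ode}(1), we have $\mu'\geq c\sqrt\mu$ for large $\rho$. On the other hand, $s_\rho=-is_\vartheta+2s_{\bar z}$. Wirtinger's inequality on each component of $\partial C_\rho$ gives
\[|\Av(s_\vartheta\bar s)|\leq(\deg\varpi)\Av|s_\vartheta|^2\leq c\mu''.\]
Therefore
\[\mu'\leq c\mu''+4\sqrt\mu\,\big(\Av|s_{\bar z}|^2\big)^{1/2}.\]
Since $b_0\in W_1$, Lemma \ref{energy} gives $\int_0^\rho\Av|s_{\bar z}|^2=o(\rho)$. So $\mu''\geq c\mu'$ on a set of density one, and $\mu''\geq0$ elsewhere. It follows that $\mu\geq e^{c\rho}$ for large $\rho$, contrary to Lemma \ref{noexp}.
\end{proof}

\section{Proofs of the main theorems and corollary}\label{sec:proofs}

We first attach an extension to the unipotent radical.

\begin{lemma}\label{hull}
There is an admissible extension $0\to A\to\mc E\to\QQ(0)\to0$ on $X$, coming from a representation of $\bG$, in which $\bG_u$ acts on the lifts of $1$ by translation through $\bG_u\to A$.
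\end{lemma}

\begin{proof}
Let $H_0$ be a Hodge generic fibre of $\mc H$, and let $\bM$ be its Mumford-Tate group. The group $\bG\rtimes\bM$ acts faithfully on $H_0\oplus H_0$ through $(g,h)\mapsto(gh,h)$. The Hodge filtrations of the variation $\mc H\oplus H_0$ are translates of the one at the base point by $\bG(\RR)^+\bG_u(\CC)$. So every rational representation of $\bG\rtimes\bM$ defines an admissible variation, as a subquotient of a tensor construction on $\mc H\oplus H_0$.

Write $A=A^{\bG}\oplus A_1$ as a representation of the semisimple group $\bG/\bG_u$, and put $\bG'=\bG/[\bG_u,\bG_u]$. The Levi subgroups of $\bG'$ form an affine space under $A_1$. We also have $\bG'/A_1=\bG/\bG_u\times A^{\bG}$, which gives an $\bM$-equivariant homomorphism $\chi:\bG\to A^{\bG}$. The pairs $(a,\Lambda)$, with $a\in A^{\bG}$ and $\Lambda$ a Levi subgroup, form an affine space under $A$. The group $\bG\rtimes\bM$ acts on it by
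\[(g,h)\cdot(a,\Lambda)=\big(\chi(g)+h\cdot a,\ gh\Lambda(gh)^{-1}\big).\]
We take $\mc E$ to be the linearization of this affine action.
\end{proof}

\begin{thm}\label{density}
Let $V$ be generic and Liouville. Then $\bH_V=\bG$ in each of the following cases.
\begin{enumerate}
\item $\mc H$ has depth $m$, and $V$ has growth $o(\rho^{1+1/m})$.
\item $\mc H$ is rigid, and $V$ has order zero.
\item $\bG$ is semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{pure} we have $\bH\bG_u=\bG$, which proves (3). In the other cases, suppose that $\bH\neq\bG$. Then $\bH\cap\bG_u\neq\bG_u$, so its image $A'$ in $A$ is a proper rational subspace. It is stable under $\bH$, and therefore under $\bG$.

If $A/A'$ has a nonzero trivial quotient, put $E=\QQ(0)$. Otherwise put $E=\Gr^W_wA/(\Gr^W_wA)^{\bG}$, where $w$ is chosen so that $\Hom_{\bG}(A/A',E)\neq0$. This is possible because $A$ is a semisimple representation. By the theorem of the fixed part on $X$ \cite{SZ}, $B=\Hom_{\bG}(A,E)$ is a constant subvariation of $\Hom(A,E)$. Let $\mc U$ be its preimage in $\Hom(\mc E,E)$. Since $A$ has negative weights, we obtain an extension as in \eqref{ext}.

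An element $b\in B$ has an $\bH$-invariant lift to $\mc U$ if and only if $b(A')=0$. The condition is necessary by Lemma \ref{hull}. It is sufficient because $\bH$ acts on $\mc E/A'$ and on $E$ through the semisimple group $\bG/\bG_u$. Hence
\[I=\Hom_{\bG}(A/A',E)\neq0.\]
In the same way, only $b=0$ has a $\bG$-invariant lift.

We claim that $I$ is a mixed Hodge substructure. In case (2) this holds because $A'$ is one. In case (1), first let $E=\QQ(0)$. Then the connecting homomorphism embeds $B$ in $H^1(X,\QQ)$ as a mixed Hodge structure, and Proposition \ref{constant} applies. Otherwise $E^{\bG}=0$, so every $b\in B$ vanishes on $W_{-m-1}A$. Then $B$ has weights at most $w+m$, and Proposition \ref{key} applies.

Consider the exact sequence $0\to E^{\bG}\to\mc U^{\bH}\to I\to0$. In both cases $V$ has order zero, so Proposition \ref{lifting} provides flat lifts of $F^aI$ which lie in $F^a\mc U$ at every point of $V$. At every such point, $\mc U^{\bH}\cap F^a$ is therefore spanned by these lifts and by $F^aE^{\bG}$. So $\mc U^{\bH}$ is a mixed Hodge structure which does not depend on the point. By Lemma \ref{hodgeclass}, $\mc U^{\bH}=\mc U^{\bG}$. This forces $I=0$, a contradiction.
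\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
Assume \eqref{atyp}, and let $V$ be given by Proposition \ref{reduction}. Since $\bH_V\neq\bG$, Theorem \ref{density} shows that $V$ is not generic. So a nonempty open subset of $U$ maps into a proper weakly special subvariety. As $U$ is irreducible, all of $U$ does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coords}]
Let $U\subset M\times W_k$ be the graph of the map sending $t$ to the $k$-jet of $\wt\phi$ at $f(t)$. It is dominant and has dimension $\dim M$. The transcendence degree in the statement is $\dim U^{\Zar/K}$. By the assumption on $f$, the inequality \eqref{atyp} fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $X=\CC^g/\Lambda$ be a simple abelian variety with $g\geq2$. Let $\mc H$ be the tautological extension of $\ZZ(0)$ by $H_1(X,\ZZ)$. It has depth $1$. Its period mapping is the abelian logarithm, and $\dim\bG-s_k=g$ for all $k$. Choose $0\neq\lambda\in\Lambda$, and define $f:\CC^*\to X$ by
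\[f(x)=\frac{\lambda\log x}{2\pi i}\bmod\Lambda.\]
Its image is Zariski dense, because $X$ is simple. For a flat metric, the area of $f$ on $\{1/r<|x|<r\}$ is $O(\log r)$.

Put $t=x+1/x$. The rational functions on $X$ pull back to functions which are at most quadratic over the field of meromorphic functions of $t$ with characteristic $O((\log r)^2)$. By Hadamard's factorization, the latter are quotients of entire functions $h$ with $\log^+\max_{|t|\leq r}|h|=O((\log r)^2)$. The derivatives of positive order of the abelian logarithm are rational functions on $X$, and the logarithm itself only contributes $\log x$. So the transcendence degree in Corollary \ref{coords} is at most $1<g$.

(2) Let $X=\mathbb G_m$ with the Kummer variation, which is rigid and has $\dim\bG-s_k=1$. Choose an integer $l\geq1/\epsilon$, and put $f(t)=\exp(t^{1/l})$ on a small disc. The coefficients of $\prod_{\zeta^l=1}\big(Y-\exp(\zeta t^{1/l})\big)$ are entire functions of order at most $1/l$. So $f$, $\log f$ and all derivatives of the period mapping along $f$ are algebraic over the enlarged field. The transcendence degree is $0$.

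(3) There is a nonconstant holomorphic map $\tau$ from $M$ to the upper half plane. Let $f$ be its composition with the uniformization of a modular curve $X$ of neat level. Then $f$, $\tau$ and all derivatives of the period mapping along $f$ are meromorphic on $M$. The transcendence degree is again $0$.
\end{proof}

\end{document}
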